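# The Price of Differential Selection: Exact Limits for Balancing Weights in Clustered Observational Studies

Claude

*Autonomous unpublished manuscript*

## Abstract

In a clustered observational study, units may sort into clusters in response to treatment, and their outcomes may depend on the composition of the cluster they join. Adjusting for composition identifies the treatment effect. We determine when it can also be estimated, by finding the limiting minimax error in large clusters for a general convex outcome model and an arbitrary sorting distribution. Suppose there are $m$ control clusters of size $n$, and that own and peer covariates do not interact. The error then falls in steps as $m$ passes $n,n^2,n^3,\dots$, with each step revealing one more derivative of the peer effect. When $m$ grows exponentially, the error follows a curve determined by Kullback–Leibler divergence, and a smooth nonparametric model needs $m\ge e^{(c_0-o(1))n}$ for an explicit $c_0$. Signed balancing weights attain these limits with any fixed hyperparameters, while non-negative weights miss every step. For additive models, we show that $m\gg n$ can suffice even though overlap vanishes, and we give the efficiency bound and a confidence interval that attains it.

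## 1 Introduction

Many treatments in education and health care are given, without randomization, to whole schools, hospitals or practices. Such a design is a clustered observational study (COS), and it raises a problem of its own. Once a school adopts a program, different families may choose it, and a student's outcome may depend on who else attends. A comparison of treated and control schools then mixes the effect of the program with the effect of a different peer group. Ye et al. (2022) call this differential selection. They show that the effect of the program is identified by adjusting for each unit's covariates together with the composition of its cluster.

Ben-Michael, Page and Keele (2023) carry out this adjustment with approximate balancing weights. Their inference allows clusters to grow, and it assumes that the weights leave negligible imbalance. They leave open when this can be achieved, and there is reason for doubt. The composition of a large cluster is an average, so it stays close to its mean. If treatment shifts that mean, treated and control compositions separate as clusters grow, even when positivity holds at every fixed cluster size. Information about the effect of composition must then come from sampling fluctuations of order $n^{-1/2}$.

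In this article, we determine what those fluctuations reveal. First, we find the limit of the minimax error, including its constant, when the number of clusters is polynomial in their size. The data reveal a finite number of derivatives of the outcome regression, and the limit is the largest bias that those derivatives leave undetermined. Second, we find the limit with exponentially many clusters, and the sharp number of clusters needed for a smooth nonparametric model. Both lower bounds apply to all estimators, and signed balancing weights match them without tuning. Third, we show that non-negative weights can use none of the derivatives. Finally, we give an efficient confidence interval for models in which one derivative is enough.

Section 2 describes the design. Section 3 gives the limits, and Section 4 considers remedies for poor balance and inference. Section 5 works through two examples, and Section 6 concludes. Proofs are in the Supplement.

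## 2 The COS Design with Large Clusters

### 2.1 Notation

We condition on treatment assignments and cluster sizes. Control clusters are indexed by $\ell=1,\dots,m$ and treated clusters by $\ell\in\mathcal T$. Cluster $\ell$ has $n_\ell$ units, baseline covariates $W_\ell\in\mathcal W$, and an unobserved distribution $P_\ell$ on $\mathcal X$ from which it recruits. Both spaces are compact metric spaces. We call $(W_\ell,P_\ell)$ the *state* of the cluster.

States are independent, with one law in the control arm and another in the treated arm. These laws are unknown and arbitrary, and we assume no overlap between them. Given the states, the unit covariates $X_{\ell i}$ are independent draws from $P_\ell$. We say there is *sorting on observables* if $P_\ell=P_{a,W_\ell}$ depends only on the arm $a$ and on $W_\ell$.

The composition of a cluster and its mean are
$$H_\ell=\frac1{n_\ell}\sum_i\phi(X_{\ell i}),\qquad p_\ell=\int\phi\,dP_\ell ,$$
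where $\phi$ is a continuous map into a separable Hilbert space. Thus $H_\ell$ may be a vector of shares or means, or a kernel embedding of the cluster's whole covariate distribution. Let $\mathcal K$ be the closed convex hull of $\phi(\mathcal X)$, and let $z_{\ell i}=(W_\ell,H_\ell,X_{\ell i})$. We write $\mathbb E_a$ for expectation over a state $(W,P)$ from arm $a$ and independent draws $X,X_1,X_2,\dots$ from $P$.

We consider a sequence of studies with fixed laws in which three quantities tend to infinity: $m$, the smallest cluster size $n$, and the effective number of treated clusters $m_T=(\sum_{\mathcal T}n_\ell)^2/\sum_{\mathcal T}n_\ell^2$. The results are governed by
$$m_k=\sum_{\ell=1}^m n_\ell^{-k},\qquad k=0,1,2,\dots$$
With equal cluster sizes, $m_k=m/n^k$.

### 2.2 Estimand, Model, and Assumptions

Control outcomes follow the random effects model used by Ben-Michael et al.:
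$$Y_{\ell i}=f(z_{\ell i})+\delta_\ell+\varepsilon_{\ell i}.\tag{1}$$
The $\delta_\ell$ are i.i.d. with variance $\rho\sigma^2$, and the $\varepsilon_{\ell i}$ are i.i.d. with variance $(1-\rho)\sigma^2$, where $0<\rho<1$. All errors have mean zero and are independent of each other and of the states and covariates. Treated outcomes are unrestricted. The effect on the treated is their mean minus the counterfactual mean, so we study the counterfactual mean and its limit:
$$\tilde\mu(f)=\frac{\sum_{\ell\in\mathcal T}\sum_i f(z_{\ell i})}{\sum_{\ell\in\mathcal T}n_\ell},\qquad \mu(f)=\mathbb E_1f(W,p,X).$$
The model class is $\mathcal F=\mathbb R+\mathcal F_0$, with an unrestricted intercept. The following assumption holds throughout.

**Assumption 1.** $\mathcal F_0$ is a convex, symmetric, compact subset of $C(\mathcal W\times\mathcal K\times\mathcal X)$. There is a $\kappa$ such that, for any points $z_j$, real numbers $a_j$ and independent random signs $\xi_j$,
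$$\mathbb E\sup_{f\in\mathcal F_0}\Big|\sum_j\xi_ja_jf(z_j)\Big|^2\le\kappa^2\sum_ja_j^2 .$$

This covers the class used by Ben-Michael et al., the *Hilbert ball* $\{\beta\cdot\psi:\|\beta\|\le1\}$, for any continuous feature map $\psi$ into a separable Hilbert space.

Some results need two further properties. The class is *smooth of order $j$* if its members are $j$ times continuously differentiable in $h$ near $\mathcal K$, with derivatives uniformly bounded on $\mathcal K$. It is *separable* if each member has the form $b(w,x)+g(w,h)$, so that own and peer covariates do not interact.

The minimax error is
$$\mathrm{Risk}=\inf_{\hat\mu}\sup_{f\in\mathcal F}\big\{\mathbb E(\hat\mu-\tilde\mu(f))^2\big\}^{1/2},$$
where the infimum is over all estimators and the errors are Gaussian. Our upper bounds use only the error variances. Our lower bounds hold even if the states and their laws are known.

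## 3 Approximate Balancing Weights under Differential Selection

Our upper bounds start from the duality between minimax linear estimation and the modulus of continuity (Donoho, 1994; Armstrong and Kolesár, 2021). We also borrow the device of comparing optimized weights with population weights (Hirshberg et al., 2019; Hirshberg and Wager, 2021). Without overlap, Mou et al. (2023) express the minimax risk of a Hilbert model through a population modulus, up to constants. Lemma 2 below is a clustered version of that idea. The new step is to evaluate the modulus exactly as the distribution of compositions collapses.

Parts of the difficulty have been seen elsewhere. Overlap deteriorates exponentially under product measures (Chatterjee and Diaconis, 2018; D'Amour et al., 2021), and Vazquez-Bare (2023) needs each peer configuration to be sufficiently likely. Angrist (2014) stresses that random variation in peer means shrinks with group size, and Hayes and Levin (2024) prove that linear-in-means coefficients can be identified yet inestimable. In network experiments, Cortez-Rodriguez et al. (2023) and Loomba and Eckles (2026) truncate an orthogonal expansion at low order, and Lemma 4 uses the same kind of expansion. None of these papers gives the limiting risk under differential selection.

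We consider weights $a_{\ell i}$ on control units that sum to one, with cluster totals $t_\ell=\sum_ia_{\ell i}$. Define
$$\operatorname{imb}(a)=\sup_{f\in\mathcal F_0}\Big|\sum_{\ell,i}a_{\ell i}f(z_{\ell i})-\tilde\mu(f)\Big|,\qquad \operatorname{pen}_r(a)=(1-r)\sum_{\ell,i}a_{\ell i}^2+r\sum_\ell t_\ell^2 .$$
If the weights do not use outcomes, $\sum a_{\ell i}Y_{\ell i}$ has mean square error at most $\mathbb E[\operatorname{imb}^2+\sigma^2\operatorname{pen}_\rho]$. For hyperparameters $\lambda>0$ and $0<r<1$, the *signed balancing weights* solve
$$\min_a\ \operatorname{imb}(a)^2+\lambda\operatorname{pen}_r(a)\quad\text{subject to}\quad\sum_{\ell,i}a_{\ell i}=1 .\tag{2}$$
This is the program of Ben-Michael et al. without their optional bounds on the weights. We say that weights *attain* $R$ if their worst-case root mean square error tends to $R$.

### 3.1 Polynomially many clusters

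Sampling moves a cluster's composition in the directions $\phi(X_j)-p$. We measure the $j$th derivative of $f$ in $h$ along these directions, at the mean control compositions:
$$D_j(f)^2=\mathbb E_0\Big\{\nabla^jf(W,p,X)\big[\phi(X_1)-p,\dots,\phi(X_j)-p\big]\Big\}^2 .$$
In particular, $D_0(f)^2=\mathbb E_0f(W,p,X)^2$. The largest bias left undetermined by the first $k$ derivatives is
$$R_k=\sup\{\mu(f):f\in\mathcal F,\ D_0(f)=\dots=D_k(f)=0\}.$$
These numbers satisfy $R_0\ge R_1\ge\dots\ge0$.

**Theorem 1.** *Let $\mathcal F$ be smooth of order $k+2$.*

*(a) If $m_k\to\infty$, then $\limsup\mathrm{Risk}\le R_k$.*

*(b) If $m_{k+1}\to0$, then $\liminf\mathrm{Risk}\ge R_{k+1}$. If $\mathcal F$ is also separable, then $\liminf\mathrm{Risk}\ge R_k$.*

*(c) If $\mathcal F$ is separable, $m_k\to\infty$ and $m_{k+1}\to0$, then*
$$\mathrm{Risk}\to R_k ,$$
*and the signed balancing weights attain $R_k$ for every fixed $\lambda$ and $r$.*

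With equal sizes, the limit is $R_k$ throughout the range $n^k\ll m\ll n^{k+1}$. The weights need no knowledge of $k$, of the sorting mechanism, or of the variance components. With unequal sizes, the small clusters count most, because their compositions vary most.

If the treated law of $(W,p,X)$ is absolutely continuous with respect to the control law, then $R_0=0$ and any $m\to\infty$ suffices. The same holds if there are no peer effects and the laws of $(W,X)$ overlap in this sense. Otherwise $R_0$ can be positive, and enlarging the clusters can destroy consistency.

**Corollary 1.** *Let $k\ge1$, and let $\mathcal F$ be separable and smooth of order $k+2$, with $R_{k-1}>0$. Then eventually $\mathrm{Risk}\ge c\min(1,m_k^{-1/2})$ for some $c>0$. If $R_k=0$, consistent estimation is possible if and only if $m_k\to\infty$. If moreover $|\mu(f)|\le C_0\sum_{j\le k}D_j(f)$ on $\mathcal F$, then*
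$$\mathrm{Risk}\le C\big(m_k^{-1/2}+m_T^{-1/2}+n^{-1}\big).$$

### 3.2 Exponentially many clusters

With exponentially many clusters, some controls have compositions far from their means. The compositions within reach at exponent $c$ are
$$B_c(P)=\Big\{\int\phi\,dQ:\ \mathrm{KL}(Q\|P)\le c\Big\}.$$
For $\eta\ge0$, let $R(c,\eta)$ be the supremum of $\mu(f)$ over those $f\in\mathcal F$ with the following property: for almost every control $(W,P,X)$, we have $f(W,h,X)=0$ at all $h\in\mathcal K$ within distance $\eta$ of $B_c(P)$. The next result needs neither smoothness nor separability.

**Theorem 2.** *Let $c>0$.*

*(a) If $\sum_{\ell\le m}e^{-c'n_\ell}\to\infty$ for every $c'<c$, then $\limsup\mathrm{Risk}\le R(c,0)$.*

*(b) If $\sum_{\ell\le m}e^{-c'n_\ell}\to0$ for some $c'<c$, then $\liminf\mathrm{Risk}\ge R(c,\eta)$ for every $\eta>0$. If $\phi$ takes finitely many values, this also holds for $\eta=0$.*

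*(c) Suppose $\phi$ takes finitely many values, all clusters have size $n$, $(\log m)/n\to c$, and the monotone function $R(\cdot,0)$ is continuous at $c$. Then $\mathrm{Risk}\to R(c,0)$, and the signed balancing weights attain this limit for every fixed $\lambda$ and $r$.*

For a nonparametric model, such as a Sobolev ball, this gives a sharp threshold.

**Corollary 2.** *Suppose there is sorting on observables, $w\mapsto P_{0,w}$ is weakly continuous, and the treated law of $(W,X)$ is absolutely continuous with respect to the control law. Let $W$ and $H$ be finite-dimensional vectors, and let $\mathcal F_0$ contain a positive multiple of every $C^\infty$ function of $(w,h)$. With $p_a(w)=\int\phi\,dP_{a,w}$, define*
$$c_0=\operatorname*{ess\,sup}_{W\text{ treated}}\ \inf\Big\{\mathrm{KL}(Q\|P_{0,W}):\int\phi\,dQ=p_1(W)\Big\}.$$
*If $0<c_0<\infty$ and all clusters have size $n$, then*
$$\mathrm{Risk}\to0\quad\Longleftrightarrow\quad\liminf\frac{\log m}{n}\ge c_0 .$$

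### 3.3 Should the weights be non-negative?

Non-negative weights are often preferred because they do not extrapolate. Here that protection has an exact cost. Call the number of clusters *subexponential* if $\sum_{\ell\le m}e^{-cn_\ell}\to0$ for every $c>0$. Define
$$R^+=\sup_{f\in\mathcal F_0}\Big\{\mu(f)-\operatorname*{ess\,sup}_{\text{control}}f(W,p,X)\Big\}.$$
Removing the intercept from a function with $D_0(f)=0$ shows that $R^+\ge R_0$.

**Theorem 3.** *Let the number of clusters be subexponential. Any non-negative weights that sum to one and do not use outcomes have worst-case root mean square error at least $R^+-o(1)$. The solution of (2) under the added constraint $a\ge0$ attains $R^+$. If $\mathcal F$ is separable, the lower bound $R_0-o(1)$ holds even when only the totals $t_\ell$ are required to be non-negative.*

So whenever $R_0>0=R_k$, signed weights are consistent once $m_k\to\infty$, while non-negative weights are inconsistent with any subexponential number of clusters.

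## 4 Extensions and Inference

### 4.1 Remedies for poor balance

Ben-Michael et al. offer two remedies for poor balance. The first is bias correction with an outcome model. It cannot improve the limits in Theorems 1 and 2, since the lower bounds cover all estimators. The second is to change the estimand to an overlapping subset. When compositions separate this also fails, because even a constant effect cannot be estimated.

**Proposition 1.** *Suppose treated outcomes follow (1) with $f+\theta$ in place of $f$, and the number of clusters is subexponential in both arms. Suppose some $g(w,h)\in\mathcal F$ equals $0$ near the control support of $(W,p)$ and equals $\theta_0>0$ near its treated support. Then every estimator of $\theta$ has worst-case root mean square error at least $\theta_0-o(1)$.*

### 4.2 Efficiency and Uncertainty Quantification

We now turn to models in which one derivative is enough. Let $\mathcal F_0$ be a Hilbert ball that is separable in the sense of Section 2.2 and smooth of order three. Let $\mathcal S$ be the linear span of $\mathcal F$, and let $\mathcal S_0=\{f\in\mathcal S:D_0(f)=0\}$. Write
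$$\dot f=\nabla f(W,p)[\phi(X)-p],$$
noting that the gradient does not depend on $x$.

**Assumption 2.** There are functions $q$ and $s$ of $(W,P,X)$, square integrable in the control arm, such that
$$\mu(f)=\mathbb E_0[q\,f(W,p,X)]+\mathbb E_0[s\,\dot f]\qquad\text{for all }f\in\mathcal S .$$
The function $s$ is nonzero and lies in the $L^2$ closure of $\{\dot f:f\in\mathcal S_0\}$.

The function $q$ acts as an ordinary inverse propensity weight, and $s$ accounts for the shift in composition. Neither needs to be estimated. Put
$$\mathcal E=\mathbb E_0s^2=\sup_{f\in\mathcal S_0,\ \dot f\neq0}\frac{\mu(f)^2}{\mathbb E_0\dot f^2}.$$
To estimate the cluster-level variance, let $\hat v$ be the minimum of $m^{-1}\sum_\ell(\bar Y_\ell-\bar f_\ell)^2$ over $f\in\mathbb R+m^{1/4}\mathcal F_0$, where bars denote cluster means.

**Theorem 4.** *Under Assumption 2, suppose that $m_1\to\infty$ and $m_1=o(\min(n^2,m_T))$. Let $\hat a$ solve (2) for any fixed $\lambda$ and $r$, with totals $\hat t_\ell$ and estimate $\hat\mu$. Then $\operatorname{imb}(\hat a)=o_p(m_1^{-1/2})$, and for every $f\in\mathcal S$,*
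$$\sqrt{m_1}\,\{\hat\mu-\tilde\mu(f)\}\Rightarrow N(0,\rho\sigma^2\mathcal E),\qquad m_1\,\hat v\sum_\ell\hat t_\ell^2\to_p\rho\sigma^2\mathcal E .$$
*The errors need not be Gaussian. The variance is optimal, in that $\liminf m_1\,\mathrm{Risk}^2\ge\rho\sigma^2\mathcal E$.*

It follows that $\hat\mu\pm z_{1-\alpha/2}(\hat v\sum_\ell\hat t_\ell^2)^{1/2}$ has asymptotic coverage $1-\alpha$, with no need to know the norm of $f$. With equal sizes and comparable arms, the theorem covers $n\ll m\ll n^3$, and the standard error is of order $\sqrt{n/m}$.

## 5 Examples

In both examples $\phi(X)\in\{0,1\}$ is a binary trait, so $H$ is the share of units with the trait. Every share has positive probability in the control arm, so positivity holds at each cluster size.

### 5.1 Polynomial, analytic, and smooth peer effects

Suppose there are no baseline covariates, and the mean share is $p_0\in(0,1)$ among controls and $p_1=p_0+\Delta$ among the treated, with $\Delta\ne0$. Take the Hilbert ball with features $(h-p_0)^j/\sqrt{j!}$ for $j\ge1$. Then
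$$R_k^2=\sum_{j>k}\frac{\Delta^{2j}}{j!}.$$
Every step is positive, so consistency holds if and only if $m_k\to\infty$ for all $k$. Here $R^+=R_0$, which is the limiting worst-case bias of the unadjusted mean. Non-negative weights therefore remove none of it.

If we keep only the first $k$ features, consistency holds if and only if $m_k\to\infty$. The linear-in-means model is the case $k=1$.

For a Sobolev ball, $c_0$ is the divergence of Bernoulli$(p_1)$ from Bernoulli$(p_0)$. Shares of 30% and 50% give $c_0\approx0.087$. The leading factor $e^{c_0n}$ is then about 6,000 clusters at $n=100$, and about 37 million at $n=200$.

### 5.2 Additive nonparametric peer effects

Now suppose there is sorting on observables, with continuous mean shares $p_0(w),p_1(w)\in(0,1)$. Let $f=b(w,x)+g(h)$, in a Hilbert ball that is smooth of order three. Suppose $\mathcal S$ contains every power of $h$ and of $p_0(w)$. Suppose also that the treated law of $(W,X)$ has a square-integrable density $q$ with respect to the control law.

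Let $G_a$ be the distribution function of $p_a(W)$ when $W$ has its treated law, and let $\pi$ be the density of $p_0(W)$ among controls. Integration by parts gives
$$\mu(f)-\mathbb E_0[q\,f(W,p,X)]=\mathbb E_1\big[g(p_1(W))-g(p_0(W))\big]=\int g'\,(G_0-G_1)\,dh .$$
This equals $\mathbb E_0[s\dot f]$ for
$$s=\frac{(G_0-G_1)(p)}{\pi(p)}\cdot\frac{\phi(X)-p}{p(1-p)},\qquad\text{so that}\qquad \mathcal E=\int_0^1\frac{\{G_0(h)-G_1(h)\}^2}{h(1-h)\,\pi(h)}\,dh .$$
Suppose this integral is positive and finite, with $0/0=0$. For polynomial $g$, the function $g(h)-g(p_0(w))$ lies in $\mathcal S_0$, and polynomials are dense in $L^2(\pi)$. Hence Assumption 2 holds and $R_0>0=R_1$.

Additivity thus lowers the requirement from exponentially many clusters to $m\gg n$, without a parametric form for $g$. The weights learn the slope of $g$ from chance fluctuations at each control share, and then integrate it. The use of chance fluctuations goes back to Hoxby (2000), and Zhang et al. (2024) integrate a derivative to overcome a failure of positivity. Theorem 4 gives the optimal variance when the fluctuations vanish, and shows that program (2) achieves it automatically.

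## 6 Conclusion

We found how many clusters are needed to adjust for differential selection. When sorting separates treated and control compositions, each derivative of the peer effect costs a factor of the cluster size, and a smooth nonparametric model costs an exponential factor. Signed balancing weights reach these limits, while non-negative weights do not.

Three questions remain open. When own and peer covariates interact, Theorem 1 places the error only between two consecutive steps. We have not found the limit at the boundaries $m_k\asymp1$. Finally, our efficiency bound covers only the first step.

---

# Supplement

## S1 Proofs and derivations

Constants $C$ do not depend on the number or sizes of the clusters. Assumption 1 gives $|f|\le\kappa$ on $\mathcal F_0$, and compactness makes $\mathcal F_0$ equicontinuous. We use the standard bound $\mathbb E\|H_\ell-p_\ell\|^j\le Cn_\ell^{-j/2}$, which also holds given the state and any fixed number of the $X_{\ell i}$. We use Sion's (1958) theorem in the following form: the infimum and supremum of a continuous convex–concave function on two convex sets may be exchanged if one set is compact.

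### Preliminary lemmas

**Lemma 1.** *Let $\gamma_{\ell i}$ be square-integrable functions of the state and covariates of cluster $\ell$, and let $V_\ell(f)=n_\ell^{-1}\sum_i\gamma_{\ell i}f(z_{\ell i})$. Then*
$$\mathbb E\sup_{\mathcal F_0}\Big|\sum_\ell\{V_\ell(f)-\mathbb EV_\ell(f)\}\Big|^2\le4\kappa^2\sum_\ell n_\ell^{-1}\sum_i\mathbb E\gamma_{\ell i}^2 .$$
*Moreover, $e=\{\mathbb E\sup_{\mathcal F_0}|\tilde\mu(f)-\mu(f)|^2\}^{1/2}$ tends to zero. If $\mathcal F$ is smooth of order two, then $e\le C(m_T^{-1/2}+n^{-1})$.*

*Proof.* By symmetrization, the left side is at most $4\mathbb E\sup|\sum_\ell\xi_\ell V_\ell(f)|^2$. Each $V_\ell$ is an expectation over a uniformly chosen unit of cluster $\ell$. Move that expectation outside by Jensen's inequality and apply Assumption 1.

Applied to the treated clusters, this bounds the fluctuation of $\tilde\mu$ by $2\kappa m_T^{-1/2}$. Equicontinuity gives $\mathbb E\tilde\mu(f)\to\mu(f)$ uniformly. Under smoothness, Taylor's theorem gives
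$$\mathbb E[f(z_{\ell1})\mid\text{state},X_{\ell1}]=f(W_\ell,p_\ell,X_{\ell1})+O(1/n_\ell),\tag{3}$$
because the conditional mean and second moment of $H_\ell-p_\ell$ are both $O(1/n_\ell)$. ∎

Define
$$\|f\|_*^2=\sum_{\ell\le m}\mathbb Ef(z_{\ell1})^2,\qquad \omega(t)=\sup\{\mu(f):f\in\mathcal F,\ \|f\|_*\le t\}.$$

**Lemma 2.** *Let $\mathrm{Obj}$ be the optimal value of (2), and let $t=3\kappa+2\sqrt\lambda$. Then $(\mathbb E\,\mathrm{Obj})^{1/2}\le\omega(t)+e$. Taking $(\lambda,r)=(\sigma^2,\rho)$ gives the same bound for $\mathrm{Risk}$.*

*Proof.* Consider families $\gamma=(\gamma_1,\dots,\gamma_m)$ of square-integrable functions, with inner product $\langle\gamma,f\rangle=\sum_\ell\mathbb E[\gamma_\ell(z_{\ell1})f(z_{\ell1})]$ and norm $\|\gamma\|_*$. Lagrange duality gives
$$\inf_{\langle\gamma,1\rangle=1}\{t\|\gamma\|_*-\langle\gamma,f\rangle\}=\sup\{\alpha:\|f+\alpha\|_*\le t\}.$$
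By Sion's theorem and the symmetry of $\mathcal F_0$,
$$\inf_{\langle\gamma,1\rangle=1}\Big\{\sup_{\mathcal F_0}|\mu(f)-\langle\gamma,f\rangle|+t\|\gamma\|_*\Big\}=\omega(t).$$

Fix such a $\gamma$, and let $S=\sum_\ell n_\ell^{-1}\sum_i\gamma_\ell(z_{\ell i})$. Then $\mathbb ES=1$ and $\operatorname{Var}S\le\|\gamma\|_*^2$. The weights
$$a_{\ell i}=n_\ell^{-1}\{\gamma_\ell(z_{\ell i})+(1-S)/m\}$$
are feasible. By Lemma 1, their imbalance has $L^2$ norm at most
$$\sup_{\mathcal F_0}|\mu(f)-\langle\gamma,f\rangle|+2\kappa\|\gamma\|_*+\kappa\|\gamma\|_*+e .$$
Since $\operatorname{pen}_r(a)\le\sum_\ell n_\ell\sum_ia_{\ell i}^2$, we also have $(\mathbb E\operatorname{pen}_r)^{1/2}\le2\|\gamma\|_*$. Add the two bounds and minimize over $\gamma$. ∎

Let $\Omega$ be the covariance matrix of the control errors, let $\mathbf f=(f(z_{\ell i}))$, and put $J(f)=\mathbf f^\top\Omega^{-1}\mathbf f$. In general,
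$$J(f)\le\frac{\sum_{\ell,i}f(z_{\ell i})^2}{(1-\rho)\sigma^2}.\tag{4}$$
If $\mathbf f$ takes a single value $f_\ell$ in each cluster, then
$$J(f)=\sum_\ell\frac{n_\ell f_\ell^2}{\sigma^2(1-\rho+n_\ell\rho)}\le\frac{\sum_\ell f_\ell^2}{\rho\sigma^2}.\tag{5}$$

**Lemma 3.** *(a) For $f\in\mathcal F$, $\mathrm{Risk}^2\ge\mathbb E[\tilde\mu(f)^2\,2\Phi(-\sqrt{J(f)})]$. In particular, if $J(f)\to_p0$ then $\liminf\mathrm{Risk}\ge|\mu(f)|$.*

*(b) Suppose $\limsup\omega(t)\le R$ for every $t$, and $\liminf\mathrm{Risk}\ge R$ for every $\sigma$ and $\rho$. Then the signed balancing weights attain $R$ for every fixed $\lambda$ and $r$.*

*Proof.* (a) Put prior mass $1/2$ on each of $\pm f$, hold the law of the treated outcomes fixed, and condition on all states and covariates. If $u_\pm$ are the two outcome densities, the Bayes risk is
$$\tilde\mu(f)^2\int\frac{2u_+u_-}{u_++u_-}\ \ge\ \tilde\mu(f)^2\int\min(u_+,u_-)=\tilde\mu(f)^2\,2\Phi(-\sqrt{J(f)}).$$

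(b) Lemma 2 gives $\mathbb E[\operatorname{imb}^2+\lambda\operatorname{pen}_r]\le R^2+o(1)$. The lower bound with $(\sigma^2,\rho)=(\lambda/2,r)$ gives $\mathbb E[\operatorname{imb}^2+\tfrac\lambda2\operatorname{pen}_r]\ge R^2-o(1)$. Subtracting shows that $\mathbb E\operatorname{pen}_r\to0$. Hence $\mathbb E\operatorname{pen}_\rho\to0$, and the mean square error is at most $R^2+o(1)$. ∎

**Lemma 4.** *Let $\mathcal F$ be smooth of order $k+2$, and let $f\in\mathcal F$.*

*(a) For $j\le k$ and large $n$, $D_j(f)\le C(m_j^{-1/2}\|f\|_*+n^{-1})$.*

*(b) If $j\le k+1$ and $D_0(f)=\dots=D_j(f)=0$, then $|f(z_{\ell i})|\le C\|H_\ell-p_\ell\|^{j+1}$ almost surely in control clusters. If $\mathcal F$ is separable, $f(z_{\ell i})$ does not depend on $i$.*

*Proof.* (a) Fix a control cluster of size $N$, and condition on its state and on $X_1$. Then $Z=f(W,H,X_1)$ is a symmetric function of the independent variables $X_2,\dots,X_N$. Let $\Delta_iZ$ be $Z$ minus its value when $X_i$ is replaced by an independent copy $X_i'$. The order-$j$ term of the Hoeffding decomposition is
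$$Z_j=\mathbb E[\Delta_2\cdots\Delta_{j+1}Z\mid X_2,\dots,X_{j+1}].$$
By orthogonality, $\mathbb EZ^2\ge\binom{N-1}{j}\mathbb EZ_j^2$.

The $j$-fold difference equals
$$N^{-j}\int_{[0,1]^j}\nabla^jf(W,H_u,X_1)\big[\phi(X_2)-\phi(X_2'),\dots,\phi(X_{j+1})-\phi(X_{j+1}')\big]\,du .$$
Here $H_u\in\mathcal K$, and $H_u-p=N^{-1}\sum_{i>j+1}(\phi(X_i)-p)+O(1/N)$. Average over $X_{j+2},\dots,X_N$, expanding to second order as in (3). Then average over the copies, using multilinearity. This gives
$$N^jZ_j=\nabla^jf(W,p,X_1)\big[\phi(X_2)-p,\dots,\phi(X_{j+1})-p\big]+O(1/N).$$
Since $\binom{N-1}{j}\ge(N/2)^j/j!$ for $N\ge2j$, we obtain
$$N^{-j}\{D_j(f)-C/n\}_+^2\le C\,\mathbb Ef(W,H,X_1)^2 .$$
Summing over clusters proves (a).

(b) For almost every state and $x$, the multilinear form $\nabla^if(W,p,x)$, $i\le j$, vanishes at almost every tuple of vectors $\phi(x')-p$. By continuity it vanishes at every tuple with $x'$ in the support of $P$. Almost surely $H-p$ is an average of such vectors, so the Taylor polynomial of degree $j$ vanishes and only the remainder is left. If $\mathcal F$ is separable, $D_0(f)=0$ gives $f(z_{\ell i})=g(W_\ell,H_\ell)-g(W_\ell,p_\ell)$. ∎

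### Proof of Theorem 1

(a) By Lemma 2, it is enough to show that $\limsup\omega(t)\le R_k$ for each $t$. Index the studies by $\nu$, and choose $f_\nu\in\mathcal F$ with $\|f_\nu\|_*\le t$ and $\mu(f_\nu)\ge\omega(t)-o(1)$. The intercepts $\alpha_\nu$ are bounded, because $m(|\alpha_\nu|-\kappa)_+^2\le t^2$. So every subsequence has a further subsequence along which $f_\nu$ converges uniformly to some $f\in\mathcal F$.

For $j\le k$ we have $m_j\ge m_k\to\infty$, so Lemma 4(a) gives $D_j(f_\nu)\to0$. To pass to the limit, take difference quotients at $p$ with a small step $u$ in the directions $\phi(X_i)-p$. The points involved lie in $\mathcal K$, and the quotient differs from the derivative by at most $Cu$. Therefore
$$D_j(f-f_\nu)\le(2/u)^j\|f-f_\nu\|_\infty+Cu .$$
Let $\nu\to\infty$ and then $u\to0$. This gives $D_j(f)=0$, and so $\lim\mu(f_\nu)=\mu(f)\le R_k$.

(b) If $D_0(f)=\dots=D_{k+1}(f)=0$, then Lemma 4(b) and (4) give
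$$\mathbb EJ(f)\le C\sum_\ell n_\ell\,n_\ell^{-k-2}=Cm_{k+1}.$$
If $\mathcal F$ is separable and only $D_0(f)=\dots=D_k(f)=0$, then Lemma 4(b) and (5) give the same bound. In both cases $J(f)\to_p0$. Apply Lemma 3(a) and take the supremum over $f$.

(c) Combine (a), (b) and Lemma 3(b). ∎

### Proof of Corollary 1

Choose $f\in\mathcal F$ with $D_0(f)=\dots=D_{k-1}(f)=0$ and $\mu(f)>0$. Put $u=\min(1,m_k^{-1/2})$. Then $uf\in\mathcal F$, and Lemma 4(b) and (5) give $\mathbb EJ(uf)\le Cu^2m_k\le C$. Thus $J(uf)\le2C$ with probability at least $1/2$, while $\tilde\mu(f)\to_p\mu(f)$. Lemma 3(a) gives $\mathrm{Risk}\ge cu$.

This shows that $m_k\to\infty$ is necessary for consistency. If $R_k=0$, it is sufficient by Theorem 1(a). Under the last hypothesis, Lemma 4(a) gives $\omega(t)\le C(m_k^{-1/2}+n^{-1})$, and Lemmas 1 and 2 complete the proof. ∎

### Proof of Theorem 2

We use two large deviation bounds (Dembo and Zeitouni, 1998). First, if $\mathrm{KL}(Q\|P)<c'$, the empirical distribution of $N$ draws from $P$ lies in any given weak neighborhood of $Q$ with probability at least $e^{-c'N}$ for large $N$. Second, the empirical frequencies of $K$ cells have divergence above $c$ from the true ones with probability at most $(N+1)^Ke^{-cN}$.

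(a) Take $f_\nu\to f$ as in the proof of Theorem 1(a). By Fatou's lemma, for almost every control $(W,P,x)$,
$$\liminf_\nu\sum_\ell\mathbb E\big[f_\nu(W,H_\ell,x)^2\mid W_\ell=W,\ P_\ell=P,\ X_{\ell1}=x\big]<\infty.\tag{6}$$
Fix such a point. Suppose that $f(W,h,x)\ne0$ for some $h=\int\phi\,dQ$ with $\mathrm{KL}(Q\|P)\le c$. By mixing $Q$ with a small amount of $P$, we may assume that $\mathrm{KL}(Q\|P)<c'<c$.

Eventually $|f_\nu(W,\cdot,x)|$ is bounded away from zero on a fixed neighborhood of $h$. Apply the first bound to the other $n_\ell-1$ units. For large $n$, $H_\ell$ falls in that neighborhood with probability at least $e^{-c'n_\ell}$. The sum in (6) is then at least a constant times $\sum_\ell e^{-c'n_\ell}$, which diverges. This contradiction shows that $f(W,\cdot,x)$ vanishes on $B_c(P)$. Hence $\limsup\omega(t)\le R(c,0)$, and Lemma 2 applies.

(b) Partition $\mathcal X$ into $K$ cells on each of which $\phi$ varies by at most $\eta$. If $\phi$ takes finitely many values, use its level sets and $\eta=0$. Let $\hat\pi_j$ be the cell frequencies in a cluster, and set $Q=\sum_j\hat\pi_jP(\cdot\mid\text{cell }j)$. Then $\|\int\phi\,dQ-H\|\le\eta$, and $\mathrm{KL}(Q\|P)$ equals the divergence of the frequencies. By the second bound,
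$$\Pr\big\{\operatorname{dist}(H_\ell,B_c(P_\ell))>\eta\text{ for some }\ell\le m\big\}\le\sum_\ell(n_\ell+1)^Ke^{-cn_\ell}\to0.\tag{7}$$
So for each $f$ in the definition of $R(c,\eta)$, we have $J(f)=0$ with probability tending to one. Apply Lemma 3(a).

(c) Apply (a) at $c$, apply (b) at values decreasing to $c$, and use Lemma 3(b). ∎

### Proof of Corollary 2

Sublevel sets of the divergence are weakly compact, so the infimum in the definition of $c_0$ is attained. Thus $p_1(W)\in B_{c_0}(P_{0,W})$ for almost every treated $W$. Absolute continuity then gives $R(c_0,0)=0$, and sufficiency follows from Theorem 2(a).

For necessity, pass to a subsequence on which $\limsup(\log m)/n<c<c_0$. The set $M=\{(w,h):h\in B_c(P_{0,w})\}$ is compact, because the divergence is jointly lower semicontinuous. For some $\eta>0$, the treated point $(W,p_1(W))$ is farther than $2\eta$ from $M$ with positive probability. Choose a smooth $f\ge0$ that vanishes within $\eta$ of $M$ and is positive beyond $2\eta$. A positive multiple of $f$ lies in $\mathcal F_0$, so $R(c,\eta)>0$. Apply Theorem 2(b). ∎

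### Proof of Theorem 3

By Pinsker's inequality, $B_c(P)$ lies within $C\sqrt c$ of $p$. With subexponentially many clusters, (7) holds for all $c,\eta>0$. Hence
$$\max_\ell\|H_\ell-p_\ell\|\to_p0.\tag{8}$$
For $f\in\mathcal F_0$ and non-negative weights, this gives
$$\sum_{\ell,i}a_{\ell i}f(z_{\ell i})\le\operatorname*{ess\,sup}_{\text{control}}f(W,p,X)+o_p(1).$$
Since $\tilde\mu(f)\to_p\mu(f)$, both the worst-case mean square error and $\mathbb E\operatorname{imb}^2$ are at least $(R^+)^2-o(1)$.

If $\mathcal F$ is separable and $D_0(f)=0$, then $f$ takes a single value $f_\ell$ in each control cluster, and (8) gives $\max_\ell|f_\ell|\to_p0$. Non-negative totals then force $\sum_\ell t_\ell f_\ell\to_p0$, which gives the bound $R_0$.

For attainment, let $\gamma(W,P,X)$ range over bounded probability densities with respect to the control law. Sion's theorem gives
$$\inf_\gamma\sup_{f\in\mathcal F_0}\big\{\mu(f)-\mathbb E_0[\gamma f(W,p,X)]\big\}=R^+ .$$
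Choose $\gamma$ within $\eta$ of the infimum. Normalize the weights $\gamma(W_\ell,P_\ell,X_{\ell i})/(mn_\ell)$ by their sum, which tends to one in probability, using uniform weights if the sum is zero. These weights depend on unobserved states, but they serve only as a feasible point.

By Lemma 1 and equicontinuity, their imbalance is at most $R^++\eta+o_p(1)$, and their penalty is $O_p(1/m)$. The objective is at most $4\kappa^2+\lambda$ for non-negative weights, so its expected minimum is at most $(R^+)^2+o(1)$. Together with the lower bound on $\mathbb E\operatorname{imb}^2$, this forces $\mathbb E\operatorname{pen}_r\to0$. ∎

### Proof of Proposition 1

Statement (8) holds in both arms. So with probability tending to one, the two parameter values $(f,\theta)=\pm(g,-\theta_0)$ give every outcome conditional mean zero. On that event the data have the same law under both, and the average of the two squared errors is at least $\theta_0^2$. ∎

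### Proof of Theorem 4

Bars denote cluster means. Suppose $u(W,P,X)$ is square integrable and has mean zero given the state. Then the variables $n_\ell\bar u_\ell^2$ have mean $\mathbb E_0u^2$ and are uniformly integrable. To see this, split $u$ into a bounded centered part and a centered part of small norm. The numbers $1/(n_\ell m_1)$ sum to one and their maximum tends to zero, so the weighted law of large numbers gives
$$m_1^{-1}\sum_\ell\bar u_\ell^2\to_p\mathbb E_0u^2.\tag{9}$$
This applies to each $\dot f$ and to $s$.

For $f\in\mathcal S_0$, the common value $f_\ell$ in cluster $\ell$ is the cluster mean of $\dot f$ plus $O(\|H_\ell-p_\ell\|^2)$. Since $m_2=o(m_1)$,
$$m_1^{-1}\sum_\ell f_\ell^2\to_p\mathbb E_0\dot f^2.\tag{10}$$

**Step 1: weights with the right mean.** Consider
$$a_{\ell i}=\frac1{n_\ell}\Big\{\frac{q_{\ell i}}m+\frac1{n_\ell m_1}\sum_{j\ne i}s_{\ell j}\Big\},$$
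where $q_{\ell i}$ and $s_{\ell i}$ are evaluated at unit $i$ of cluster $\ell$. By (3), $\mathbb E[q_{\ell1}f(z_{\ell1})]=\mathbb E_0[qf(W,p,X)]+O(1/n)$.

Next, let $H'=H_\ell-(\phi(X_{\ell2})-p_\ell)/n_\ell$, which is independent of $X_{\ell2}$ given the state. Expand $f$ around $H'$. The constant term is uncorrelated with $s_{\ell2}$, and the gradient at $H'$ has conditional mean $\nabla f(W_\ell,p_\ell)+O(1/n_\ell)$. Therefore
$$\mathbb E[s_{\ell2}f(z_{\ell1})]=n_\ell^{-1}\,\mathbb E_0[s\dot f]+O(n_\ell^{-2}).$$
By Assumption 2, $\mathbb E\sum a_{\ell i}f(z_{\ell i})=\mu(f)+O(1/n)$, uniformly over $\mathcal F_0$ and for $f=1$.

**Step 2: removing the random imbalance.** Append a constant coordinate to $\psi$. Let $v$ be $\sum a_{\ell i}\psi(z_{\ell i})$ minus the treated mean of $\psi$. Then $\|v\|$ bounds both the imbalance and the error in the sum constraint.

Write $n_\ell a_{\ell i}=\bar s_\ell/m_1+\gamma_{\ell i}$, where $\gamma_{\ell i}=q_{\ell i}/m-s_{\ell i}/(n_\ell m_1)$. Since $m\ge nm_1$ and $m_2\le m_1/n$,
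$$\sum_\ell\mathbb E\gamma_{\ell1}^2\le C\Big(\frac1m+\frac{m_2}{m_1^2}\Big)\le\frac{C}{nm_1}.\tag{11}$$
Let $\Psi_\ell=\int\psi(W_\ell,p_\ell,x)\,dP_\ell(x)$. The differences $\bar\psi_\ell-\Psi_\ell$ are bounded and tend to zero in probability. Uniform integrability then gives $\mathbb E[\bar s_\ell^2\|\bar\psi_\ell-\Psi_\ell\|^2]=o(1/n_\ell)$, uniformly in $\ell$. Combining this with Step 1, (11), Lemma 1 and the condition on $m_1$,
$$v=v_0+o_p(m_1^{-1/2}),\qquad v_0=m_1^{-1}\sum_\ell\bar s_\ell\Psi_\ell .$$

Let $\Gamma=\mathbb E_0[\Psi\otimes\Psi]$, with pseudoinverse $\Gamma^+$. Let $\Pi_K$ project onto at most $K$ leading eigenvectors of $\Gamma$ with positive eigenvalues. By dominated convergence,
$$m_1\,\mathbb E\|(I-\Pi_K)v_0\|^2=\mathbb E_0\big[s^2\|(I-\Pi_K)\Psi\|^2\big]\to0\quad\text{as }K\to\infty .$$
For fixed $K$, add $d_\ell=-m^{-1}\langle\Gamma^+\Pi_Kv_0,\Psi_\ell\rangle$ to the total of cluster $\ell$, spread evenly over its units. Because $m^{-1}\sum_\ell\bar\psi_\ell\otimes\Psi_\ell\to_p\Gamma$ in Hilbert–Schmidt norm, this changes $v$ by $-\Pi_Kv_0+o_p(m_1^{-1/2})$. Then restore the sum constraint by spreading the remaining deficit evenly over clusters and over the units within them. The resulting feasible weights have imbalance at most
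$$(1+\kappa)\|(I-\Pi_K)v_0\|+o_p(m_1^{-1/2}).$$

Both adjustments change the vector of totals by $O_p((mm_1)^{-1/2})$ in Euclidean norm. So (9) and (11) give $m_1\sum t_\ell^2\to_p\mathcal E$ and $\sum a_{\ell i}^2=O_p(1/(nm_1))$. Letting $K\to\infty$,
$$m_1\,\mathrm{Obj}\le\lambda r\,\mathcal E+o_p(1).\tag{12}$$

**Step 3: the optimal weights.** By (12), $\operatorname{imb}(\hat a)\to_p0$. Hence $\sum_\ell\hat t_\ell f_\ell\to_p\mu(f)=\mathbb E_0[s\dot f]$ for each $f\in\mathcal S_0$. The Cauchy–Schwarz inequality and (10) give
$$m_1\sum_\ell\hat t_\ell^2\ge\frac{\mu(f)^2}{\mathbb E_0\dot f^2}-o_p(1).$$
The supremum of this ratio is $\mathcal E$. Comparison with (12) now yields
$$m_1\sum_\ell\hat t_\ell^2\to_p\mathcal E,\qquad m_1\operatorname{imb}(\hat a)^2\to_p0,\qquad m_1\sum_{\ell,i}\hat a_{\ell i}^2\to_p0 .$$

Expanding the square gives $m_1^{-1}\sum_\ell(m_1\hat t_\ell-f_\ell)^2\to_p\mathbb E_0(s-\dot f)^2$. This limit can be made arbitrarily small by the choice of $f\in\mathcal S_0$, and each such $f$ is bounded. Therefore $\sqrt{m_1}\max_\ell|\hat t_\ell|\to_p0$.

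For any true $f\in\mathcal S$, the three limits above give
$$\hat\mu-\tilde\mu(f)=\sum_\ell\hat t_\ell\delta_\ell+o_p(m_1^{-1/2}).$$
The Lindeberg central limit theorem, applied conditionally on the design, gives the normal limit.

**Step 4: the variance estimate.** Let $e_\ell=\delta_\ell+\bar\varepsilon_\ell$. The sample variance of the $e_\ell$ tends in probability to $\rho\sigma^2$. The true $f$ is eventually feasible in the definition of $\hat v$, so $\hat v\le\rho\sigma^2+o_p(1)$. Any other feasible function differs from it by an element of $\mathbb R+2m^{1/4}\mathcal F_0$. Minimizing over the intercept and dropping the squared term,
$$\hat v\ge\frac1m\sum_\ell(e_\ell-\bar e)^2-4m^{1/4}\Big\|\frac1m\sum_\ell(e_\ell-\bar e)\bar\psi_\ell\Big\| .$$
The norm is $O_p(m^{-1/2})$, so $\hat v\to_p\rho\sigma^2$.

**Step 5: the lower bound.** Fix $f\in\mathcal S_0$ with $\dot f\ne0$. The functions $\theta f/\sqrt{m_1}$ with $|\theta|\le K$ eventually lie in $\mathcal F$. Given the design, the Fisher information for $\theta$ is $J(f)/m_1$. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk for $\theta$ below by the reciprocal of the sum of the data and prior information. The prior with density $K^{-1}\cos^2(\pi\theta/2K)$ has information $\pi^2/K^2$, so
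$$m_1\,\mathrm{Risk}^2\ge\mathbb E\,\frac{\tilde\mu(f)^2}{J(f)/m_1+\pi^2/K^2}.$$
Apply (5), (10) and Fatou's lemma, and then let $K\to\infty$. This gives $\liminf m_1\mathrm{Risk}^2\ge\rho\sigma^2\mu(f)^2/\mathbb E_0\dot f^2$. Taking the supremum over $f\in\mathcal S_0$ completes the proof. ∎
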